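# A short proof of the Kaup–Zaitsev theorem on Shilov boundaries

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A continuous function on the unit circle extends holomorphically to the disc exactly when its negative Fourier coefficients vanish. Its Fejér means are then polynomials, and they converge on the closed disc by the maximum principle. On the unit sphere of $\mathbb C^n$, $n\ge2$, the condition for extension is a local one, namely the tangential Cauchy–Riemann equations.

The circle and the sphere are the simplest Shilov boundaries $S$ of bounded symmetric domains $D$. Kaup and Zaitsev [8, Theorem 8.5] proved that every such $S$ is a symmetric CR-manifold, and they determined when it behaves like the sphere. Holomorphic extension of all CR-functions, the equality $\operatorname{Aut}_{\rm CR}(S)=\operatorname{Aut}(D)$, minimality, and the existence of interior points in the Levi cone are each equivalent to the absence of tube type factors in $D$. We prove this theorem in full (Theorem 4.2) by reducing the extension problem to the argument for the circle.

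The idea can be seen on the sphere. Let $f\ne0$ be a smooth CR-function with $f(tz)=t^mf(z)$ for $|t|=1$, and let $|f|$ be maximal at $a$. The second derivative test shows that the formal derivative of $\log|f|$ in the direction of the Levi form is at most $0$. That direction is $-a$, and by Euler's identity the derivative is $-m$. Hence $m\ge0$. Since differentiation lowers the degree by one, induction shows that $f$ is a polynomial, and Fejér's theorem does the rest. The only curvature property used here is that $-a$ lies in the Levi cone at $a$. This holds for every $D$ without tube type factors.

The proof in [8] passes to a Siegel domain by a Cayley transformation. It then applies the wedge extension theorem of Boggess and Polking [3], which rests on analytic discs and on the approximation theorem of Baouendi and Treves [2]. It also uses a regularity theorem of Baouendi, Chang and Treves [1], and the local extensions must be continued to the whole domain. Extension from the distinguished boundary of a Siegel domain had been studied earlier by Naruki [12] and by Rossi and Vergne [13]. Kaup and Zaitsev [9] later treated continuous CR-functions on more general orbits. The approach closest to ours is that of Ullah [14, Theorem F]. For matrix domains he obtains polynomial approximation by identifying the CR-functions that are finite under a compact group with the regular functions on an orbit of its complexification.

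The proof below uses no extension or approximation theorem of CR-geometry, no Cayley transformation, and no representation theory or algebraic geometry. It treats all domains together, and one estimate gives both the extension and its $C^k$-regularity. About $D$ we quote only standard structure theory, which is stated in section 4.

Our contribution is Proposition 3.3 and its use in place of the extension theorems. Its ingredients are familiar. The operators of Lemma 3.1 are standard, compare [2]. The relation between the Levi form and maxima of CR-functions is classical, compare [4], [7]. The vanishing in negative degree is an analogue of the Bochner type theorem of Kobayashi and Wu [10], and Fourier components under a circle action are a common tool, see for instance [6]. The geometric part follows [8]: the formula for the Levi form, its evaluation on frames, the symmetries, and the outline of the remaining implications are due to Kaup and Zaitsev. All of these are proved again here.

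Section 2 fixes the definitions. Section 3 shows that homogeneous CR-functions are polynomials, and section 4 deduces the theorem.

**Notation.** We write $E=\mathbb C^n$ and $\mathbb T=\{t\in\mathbb C:|t|=1\}$. Polynomials are holomorphic, smooth means $C^\infty$, and Haar measures have mass one. Inner products $(x|y)$ are linear in $y$. A vector field $X$ on a submanifold of $E$ is regarded as a map $a\mapsto X_a\in E$. The ordinary derivatives along $X$ of a function $f$ and of a field $Y$ are denoted by $Xf$ and $\nabla_XY$.

## 2. Preliminaries

Let $M\subset E$ be a connected smooth real submanifold with tangent spaces $T_a$. We assume that $M$ is *generic*, that is, $T_a+iT_a=E$ for all $a\in M$. The spaces $H_a:=T_a\cap iT_a$ then form a vector bundle. Let $\mathfrak H$ be the space of its smooth sections, and put $(JX)_a:=iX_a$ for $X\in\mathfrak H$. A continuous function $f:M\to\mathbb C$ is a *CR-function* if

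$$(JX)f=i\,Xf\qquad\text{for all }X\in\mathfrak H \tag{2.1}$$

in the sense of distributions. For $f\in C^1$ this says that every $d_af$ is complex linear on $H_a$. The group $\operatorname{Aut}_{\rm CR}(M)$ consists of the smooth diffeomorphisms $g$ of $M$ whose differentials map $H_a$ complex linearly onto $H_{g(a)}$.

**2.2 Definition.** For $u\in H_a$ choose $X\in\mathfrak H$ with $X_a=u$. The *Levi form*
$$L_a(u):=\tfrac i2[JX,X]_a \bmod H_a\ \in\ iT_a/H_a$$
is independent of this choice. The *Levi cone* $\Lambda_a\subset iT_a/H_a$ is the convex hull of $L_a(H_a)$.

Since $L_a(su)=s^2L_a(u)$ for real $s$, the set $\Lambda_a$ is a convex cone containing $0$. From $[Y,X]=\nabla_YX-\nabla_XY$ we get

$$i[JX,X]=\nabla_XX+\nabla_{JX}JX. \tag{2.3}$$

**2.4 Definition.** $M$ is *minimal* if no connected open set $U\subset M$ contains a relatively closed submanifold $N\neq\emptyset,U$ with $H_a\subset T_aN$ for all $a\in N$.

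Give $M$ the metric induced by a Hermitian inner product on $E$. Let $B_a\subset T_a$ be the space of values at $a$ of the Lie algebra generated by $\mathfrak H$. Following [8], we call $M$ *symmetric* if every $a\in M$ is fixed by an isometry $\sigma\in\operatorname{Aut}_{\rm CR}(M)$ such that $d_a\sigma=-\mathrm{id}$ both on $H_a$ and on the orthogonal complement of $B_a$ in $T_a$.

**2.5 Lemma.** *If all Levi cones have interior points, then $B_a=T_a$ for all $a$, and $M$ is minimal.*

**Proof.** By assumption, $H_a$ and the vectors $[JX,X]_a$ span $T_a$. If the fields in $\mathfrak H$ are tangent to a closed submanifold $N\subset U$, so are their brackets. Then $N$ has full dimension, so it is open as well as closed in $U$. $\square$

## 3. Homogeneous CR-functions

Let $f$ be a smooth CR-function on $M$. Because $d_af$ is complex linear on $T_a\cap iT_a$, it has a unique complex linear extension $f'(a):E\to\mathbb C$, given by
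$$f'(a)(v+iw)=d_af(v)+i\,d_af(w),\qquad v,w\in T_a.$$
Define functions $\partial_jf$ on $M$ by $f'(a)v=\sum_j\partial_jf(a)\,v_j$. For the restriction of a polynomial these are the restrictions of its usual partial derivatives.

**3.1 Lemma.** *Each $\partial_j$ is given by a first order differential operator on $M$ with smooth coefficients, and it maps smooth CR-functions to smooth CR-functions.*

**Proof.** The bundle map $TM\oplus TM\to M\times E$, $(v,w)\mapsto v+iw$, is onto. So there are smooth tangent fields $V_j,W_j$ such that $(V_j)_a+i(W_j)_a$ is the $j$-th unit vector for all $a$. Then $\partial_jf=V_jf+i\,W_jf$.

Put $g_j:=\partial_jf$. On $M$ we have $df=\sum g_j\,dz_j$ and therefore $\sum dg_j\wedge dz_j=0$. This means
$$\sum_j d_ag_j(u)\,v_j=\sum_j d_ag_j(v)\,u_j\qquad(u,v\in T_a).$$
The right side is complex linear in $u\in H_a$. For such $u$ we obtain
$$\sum_j\big(d_ag_j(iu)-i\,d_ag_j(u)\big)\,v_j=0\qquad(v\in T_a).$$
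Since $T_a$ spans $E$ over $\mathbb C$, every coefficient vanishes. $\square$

**3.2 Lemma.** *Let $h$ be a smooth CR-function near $a\in M$ whose real part has a local maximum at $a$. Then $h'(a)=0$ on $H_a$, and $\operatorname{Re}h'(a)\le0$ on $\Lambda_a$.*

**Proof.** On $H_a$ the complex linear form $h'(a)$ has real part zero, so it vanishes there. Let $X\in\mathfrak H$ and $Y:=JX$. By (2.1) we have $Yh=iXh$ and $Xh=-iYh$, hence
$$X^2h+Y^2h=-i\,XYh+i\,YXh=i\,[Y,X]h.$$
At $a$ the right side equals $2h'(a)L_a(X_a)$. The left side has real part at most $0$ there, by the second derivative test along the integral curves of $X$ and $Y$. $\square$

Now suppose that $\mathbb TM=M$. Then $ia\in T_a$, so $-a$ defines an element of $iT_a/H_a$. We say that a function $f$ on $M$ has *degree* $m\in\mathbb Z$ if $f(tz)=t^mf(z)$ for all $t\in\mathbb T$ and $z\in M$.

**3.3 Proposition.** *Let $M\subset E$ be a compact connected generic submanifold with $\mathbb TM=M$, and assume $-a\in\Lambda_a$ for all $a\in M$. Then a smooth CR-function $f$ of degree $m$ is zero if $m<0$, and is the restriction of a polynomial if $m\ge0$.*

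**Proof.** Differentiating $f(tz)=t^mf(z)$ with respect to $t$ and to $z$ gives
$$f'(z)z=mf(z),\qquad f'(tz)=t^{m-1}f'(z). \tag{$*$}$$
Suppose $f\ne0$, and let $|f|$ attain its maximum at $a$. Apply Lemma 3.2 to a branch $h$ of $\log f$ near $a$. It gives
$$0\ \ge\ \operatorname{Re}h'(a)(-a)=-\operatorname{Re}\frac{f'(a)a}{f(a)}=-m.$$
This proves the first assertion.

By Lemma 3.1 and $(*)$, the $\partial_jf$ are smooth CR-functions of degree $m-1$. If $m=0$ they vanish, so $f$ is constant. If $m>0$ they are polynomials by induction, and so is $f=\frac1m\sum_jz_j\,\partial_jf$. $\square$

## 4. Shilov boundaries of bounded symmetric domains

Let $D\subset E$ be a bounded symmetric domain in its circular convex realization, so that $D$ is the open unit ball of a norm. Let $K$ be the identity component of its group of linear automorphisms. This group is compact and contains $\mathbb T$. We fix any $K$-invariant Hermitian inner product on $E$.

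For $0\le k\le\infty$ let $\mathcal O^k$ be the algebra of holomorphic functions on $D$ whose derivatives of order at most $k$ extend continuously to $\overline D$. Let $\mathcal O^\omega$ consist of those that extend holomorphically to a neighbourhood of $\overline D$. The *Shilov boundary* $S$ is the smallest closed subset of $\overline D$ with

$$\max_{\overline D}|F|=\max_S|F|\qquad\text{for all }F\in\mathcal O^0. \tag{4.1}$$

It is classical that $S$ is a generic $K$-orbit, and that every $g\in\operatorname{Aut}(D)$ is holomorphic near $\overline D$, see [11]. In particular $S$ is compact, connected and real-analytic. Each such $g$ preserves $\mathcal O^0$ and hence $S$. By (4.1), restriction identifies $\operatorname{Aut}(D)$ with a subgroup of $\operatorname{Aut}_{\rm CR}(S)$.

A bounded symmetric domain is of *tube type* if it is biholomorphic to a tube over an open convex cone.

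**4.2 Theorem** (Kaup–Zaitsev). *The CR-manifold $S$ is symmetric. Moreover, each of the following statements implies the others.*

(i) *Every Levi cone of $S$ has interior points.*

(ii) *$S$ is minimal.*

(iii) *For $k=0,1,\dots,\infty,\omega$, every CR-function of class $C^k$ on $S$ is the restriction of exactly one function in $\mathcal O^k$.*

(iv) *$\operatorname{Aut}_{\rm CR}(S)=\operatorname{Aut}(D)$.*

(v) *No irreducible factor of $D$ is of tube type.*

The proof shows that it suffices to require (iii) for $k=\infty$.

We use the following standard facts from the Jordan theoretic description of $D$. See Loos [11, §§2–6, 10], and for the spectral theorem in (d) also [5, Theorem III.1.2].

**(a)** $D$ determines a triple product $\{xyz\}$ on $E$, which is bilinear and symmetric in $x,z$ and conjugate linear in $y$. The operators $\mu_x:z\mapsto\{xxz\}$ satisfy $\exp(i\mathbb R\mu_x)\subset K$. They are therefore Hermitian, and polarization gives
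$$(w|\{xyz\})=(\{yxw\}|z).$$

**(b)** Let $e$ be a *tripotent*, that is, $\{eee\}=e$. Then $E$ is the sum of the eigenspaces $E_\alpha=E_\alpha(e)$ of $\mu_e$ for $\alpha=1,\frac12,0$. Setting $E_\alpha=0$ for all other $\alpha$, one has
$$\{E_\alpha E_\beta E_\gamma\}\subset E_{\alpha-\beta+\gamma},\qquad\{E_1E_0E\}=0.$$
The map $z\mapsto z^*:=\{eze\}$ vanishes on $E_{1/2}\oplus E_0$. On $E_1$ it is a conjugate linear involution that preserves the triple product. Its fixed space is denoted by $A(e)$.

**(c)** $S$ is the set of tripotents $e$ with $E_0(e)=0$, and $T_eS=iA(e)\oplus E_{1/2}(e)$. Consequently $H_e=E_{1/2}(e)$, and $z\mapsto z^*$ identifies $iT_e/H_e$ with $A(e)$.

**(d)** A *frame* for $e\in S$ is a family of non-zero tripotents $e_1,\dots,e_r$ with sum $e$ such that $E_1(e_j)=\mathbb Ce_j$ and $e_l\in E_0(e_j)$ for $l\ne j$. Every element of $A(e)$ is a real linear combination of the members of some frame for $e$. For every frame,
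$$E_{1/2}(e)=\bigoplus_{j=1}^rE_{j0},\qquad\text{where }E_{j0}:=E_{1/2}(e_j)\cap\bigcap_{l\ne j}E_0(e_l).$$

**(e)** If $D$ is irreducible, all the spaces $E_{j0}$ have the same dimension, and this dimension is zero exactly when $D$ is of tube type. In general $D$ is a product of irreducible factors. The triple product, $K$ and $S$ split accordingly, and a frame is a union of frames of the factors.

**4.3 Example.** Let $D$ be the unit ball of the operator norm on $\mathbb C^{p\times q}$, $p\ge q$, and write $z^\dagger$ for the adjoint matrix. Then $2\{xyz\}=xy^\dagger z+zy^\dagger x$ and $S=\{z:z^\dagger z=1\}$. The diagonal matrix units form a frame for $e=\binom10$, and $E_{j0}$ consists of the matrices supported in the last $p-q$ entries of the $j$-th column. In the tube case $p=q$, the CR-function $1/\det z$ has degree $-q$. Thus the hypothesis on the Levi cone in Proposition 3.3 cannot be omitted.

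**4.4 Proposition.** *For $e\in S$ and $u\in H_e$ one has $L_e(u)=-2\{euu\}$. If $D$ has no factor of tube type, then $\Lambda_e$ contains $-e$ and has interior points.*

**Proof.** Let $X\in\mathfrak H$ with $X_e=u$. By (b) and (c), $\{aX_aa\}=0$ for all $a\in S$. Differentiating along $X$ at $e$ gives
$$\big((\nabla_XX)_e\big)^*=-2\{euu\}.$$
The field $JX$ gives the same value, so (2.3) yields the formula for $L_e$.

Assume that $D$ has no factor of tube type, and let $e_1,\dots,e_r$ be any frame for $e$. Given $j$, we can choose $0\ne u\in E_{j0}$ by (e). By (b), $\{e_luu\}=0$ for $l\ne j$, and $\{e_juu\}\in E_1(e_j)$. Hence $\{euu\}=\lambda e_j$ for some scalar $\lambda$. By (a),
$$\lambda\|e_j\|^2=(e_j|\{e_juu\})=(\{ue_je_j\}|u)=\tfrac12\|u\|^2>0.$$
So the convex cone $\Lambda_e$ contains each $-e_j$, and therefore also their sum $-e$. As the frame was arbitrary, $\Lambda_e$ spans $A(e)$ by (d). A convex cone that spans has interior points. $\square$

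**4.5 Proposition.** *If $D$ has no factor of tube type, then statement* (iii) *of Theorem 4.2 holds.*

**Proof.** Uniqueness follows from (4.1). Let $f$ be a CR-function of class $C^k$, first with $k$ finite.

We claim that $f$ is a limit of polynomials in $C^k(S)$. The CR-functions form a closed $K$-invariant subspace of this Banach space, and the translate $f\circ g$ depends continuously on $g\in K$. Hence the averages
$$f_\chi(z):=\int_K\chi(g)f(gz)\,dg,\qquad\chi\in C^\infty(K),$$
are CR-functions, and they tend to $f$ as $\chi$ runs through an approximate identity. They are smooth, because $S=Ke$ and $f_\chi(he)=\int_K\chi(gh^{-1})f(ge)\,dg$ is smooth in $h\in K$. It is therefore enough to prove the claim for smooth $f$. In that case
$$f_m(z):=\int_{\mathbb T}f(tz)\,t^{-m}\,dt$$
is a smooth CR-function of degree $m$. By Propositions 4.4 and 3.3 it is a polynomial. Fejér's theorem, applied to the continuous map $t\mapsto f(t\,\cdot)$ from $\mathbb T$ to $C^k(S)$, shows that $\sum_{|m|<N}(1-|m|/N)f_m$ tends to $f$. This proves the claim.

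By (4.1) and Lemma 3.1 there is a constant $c_k$ such that
$$\max_{\overline D}|\partial^\alpha p|=\max_S|\partial^\alpha p|\le c_k\,\|p\|_{C^k(S)}$$
for all polynomials $p$ and all $|\alpha|\le k$. Thus polynomials tending to $f$ in $C^k(S)$ converge uniformly on $\overline D$, together with their derivatives up to order $k$. Their limit $F\in\mathcal O^k$ extends $f$. The case $k=\infty$ follows by uniqueness.

Finally, let $f$ be real-analytic, and expand its extension into homogeneous polynomials, $F=\sum_{m\ge0}F_m$. Cauchy's formula gives $F_m|_S=f_m$. The function $(t,z)\mapsto f(tz)$ is real-analytic on the compact manifold $\mathbb T\times S$. So for some $R>1$ it extends holomorphically in $t$ to a neighbourhood of $1\le|t|\le R$, with a bound $c$ independent of $z$. It follows that $|F_m|\le cR^{-m}$ on $S$, and by (4.1) also on $\overline D$. The series therefore converges locally uniformly on $RD\supset\overline D$. $\square$

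**4.6 Proof of Theorem 4.2.** Write $D=D'\times D''\subset E'\oplus E''$, where $D'$ collects the factors of tube type and $D''$ the others. Either may be a point. By (c)–(e) we have $S=S'\times S''$, and the complex tangent spaces of $S'$ are zero. Thus
$$H_aS=0\oplus H_{a''}S''\qquad\text{for all }a=(a',a'')\in S. \tag{$**$}$$

(v) $\Rightarrow$ (i) $\Rightarrow$ (ii). This follows from Proposition 4.4 and Lemma 2.5.

(ii) $\Rightarrow$ (v). If $E'\ne0$, then $\dim S'>0$. By $(**)$, the closed submanifold $\{a'\}\times S''$ shows that $S$ is not minimal.

(v) $\Rightarrow$ (iii). This is Proposition 4.5.

(iii) $\Rightarrow$ (iv). Let $g\in\operatorname{Aut}_{\rm CR}(S)$. The coordinates of $g$ and $g^{-1}$ are smooth CR-functions. So these maps extend to maps $\Phi,\Psi:\overline D\to E$ with coordinates in $\mathcal O^0$. For every linear form $\ell$ with $|\ell|\le1$ on $D$, (4.1) gives $|\ell\circ\Phi|\le1$ on $\overline D$. Hence $\Phi(\overline D)\subset\overline D$, and likewise $\Psi(\overline D)\subset\overline D$.

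The map $\Psi\circ\Phi$ is the uniform limit of $\Psi\circ(s\Phi)$ as $s\uparrow1$, so its coordinates lie in $\mathcal O^0$. It is the identity on $S$ and hence on $\overline D$. The same is true of $\Phi\circ\Psi$. Injective holomorphic maps $D\to E$ are open, so $\Phi$ and $\Psi$ map $D$ into the interior $D$ of $\overline D$. Thus $\Phi\in\operatorname{Aut}(D)$.

(iv) $\Rightarrow$ (v). If $E'\ne0$, choose a diffeomorphism $\varphi\ne\mathrm{id}$ of $S'$ that is the identity on a non-empty open set. By $(**)$, $\varphi\times\mathrm{id}$ belongs to $\operatorname{Aut}_{\rm CR}(S)$. It is not real-analytic, so it does not belong to $\operatorname{Aut}(D)$.

It remains to show that $S$ is symmetric. For $e=(e',e'')\in S$ put
$$\sigma(z',z''):=\big(\{e'z'e'\},\ \exp(2\pi i\mu_{e''})z''\big).$$
Since $E'=E'_1(e')$, the first component is the involution $x\mapsto x^*$ of $E'$. By (b) and (c) it preserves $S'$, fixes $e'$, and equals $-\mathrm{id}$ on $T_{e'}S'=iA(e')$. It is an isometry, because (a) gives
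$$\|x^*\|^2=(\{x\,e'x^*\}|e')=(\{x^*e'x\}|e')=\|x\|^2.$$
By (a), the second component is unitary and preserves $S''$. It fixes $e''$ and equals $-\mathrm{id}$ on $H_{e''}S''$. Moreover $E'\perp E''$, since $(-\mathrm{id})\times\mathrm{id}\in K$.

Hence $\sigma$ is an isometry of $S$ that fixes $e$, and by $(**)$ it is a CR-automorphism. Its differential is $-\mathrm{id}$ on $T_{e'}S'\oplus H_{e''}S''$. Proposition 4.4 and Lemma 2.5, applied to $S''$, give $B_e\supset0\oplus T_{e''}S''$. The orthogonal complement of $B_e$ in $T_eS$ therefore lies in $T_{e'}S'\oplus0$, and $\sigma$ satisfies Definition 2.4. $\square$
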